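\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\scshape\large\centering}{\thesection}{0.5em}{}
\titleformat{\subsection}{\scshape\centering}{\thesubsection}{0.4em}{}

\newcommand{\R}{\mathbb R}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\di}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\textbf{CD Spaces with Prescribed Dimensions\\ and Sharp Dimension Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

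\begin{document}
\maketitle

\begin{abstract}
Magnabosco constructed $\CD(0,\infty)$ spaces, and later $\CD(0,N)$ spaces with $N$ large, having a one-dimensional and a two-dimensional region. We prove that every nonempty finite set $D$ of positive integers is the set of dimensions of the regions of a compact $\CD(K,N)$ space, for every $K\in\R$ and every $N>\max D$. No space allows $N<\max D$. For $N=\max D$ we show that the dimension of a piecewise Finsler space is constant, whatever the reference measure. Our examples come from limits of smooth Finsler manifolds with the same curvature dimension bound. Consequently the very strict CD condition is not stable, which answers a question of Schultz. We also show that the topological maximal diameter theorem fails in $\CD(N-1,N)$ spaces for every $N>2$, which answers a question of Ketterer and Rajala.
\end{abstract}

The $\CD(K,N)$ condition of Lott, Villani \cite{LV} and Sturm \cite{St1,St2} expresses, for a metric measure space, that the Ricci curvature is at least $K$ and the dimension is at most $N$. In the Riemannian subclass of $\mathsf{RCD}(K,N)$ spaces the dimension is constant almost everywhere, by a theorem of Bru\`e and Semola \cite{BS}. Outside this subclass the picture is different. Ketterer and Rajala \cite{KR} found planar sets with regions of dimension one and two that satisfy the measure contraction property with $N=3$. Magnabosco \cite{M1} turned this example into a $\CD(0,\infty)$ space, by means of a Gaussian weight on the vertical segments. In \cite{M2} he obtained $\CD(0,N)$ for some large unspecified $N$, again with dimensions one and two. To our knowledge this is the best result so far.

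In this work we determine which dimensions can coexist, and for which $K$ and $N$. We call a metric space \emph{piecewise Finsler} if, up to negligible boundaries, it is made of finitely many manifolds carrying a Lipschitz field of norms (Definition \ref{def:pf}). The norms are arbitrary and nothing is required of the measure. The examples in \cite{KR} and \cite{M1} are of this type.

\begin{main}
Let $K\in\R$, $N\in(1,\infty)$ and let $D$ be a nonempty finite set of positive integers. There is a compact piecewise Finsler $\CD(K,N)$ space whose regions have exactly the dimensions in $D$ if and only if
\[
\max D<N\qquad\text{or}\qquad D=\{N\}.
\]
\end{main}

In particular dimensions one and two coexist for every $N>2$. Every $\CD(K,N)$ space has Hausdorff dimension at most $N$, so the piecewise Finsler assumption restricts the statement only at the single value $N=\max D$. At that value we do not settle the case of spaces that are not piecewise Finsler.

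From \cite{KR,M1} we keep the shape of the space, the idea of a measure that does not feel the thickness of the fibres, and the Gaussian weight. The method is different, as we never select optimal maps or midpoints. We write down smooth Finsler metrics whose fibres collapse over a prescribed closed set, and we bound their weighted Ricci curvature uniformly. This has the following further consequences:
\begin{itemize}
\item the very strict $\CD(K,N)$ condition is not stable under measured Gromov Hausdorff convergence, for any $K\in\R$ and $N\in(2,\infty]$. This answers Question 1 of \cite{Sc1}. The papers \cite{M1,M2} disprove stability only for the strict condition, and \cite{M3} proves it for the very strict one under additional metric assumptions;
\item limits of closed smooth reversible Finsler manifolds with $\Ric_N\ge0$ can have non-constant dimension and can lack optimal transport maps;
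\item for every $N>2$ there is a $\CD(N-1,N)$ space of diameter $\pi$ which is not a topological suspension, answering the first of the two questions in \cite{KR};
\item the failure of topological splitting, shown in \cite{M2} for large $N$, occurs for every $N>2$.
\end{itemize}

Section \ref{sec:pre} recalls what we need about CD spaces and Finsler manifolds. The spaces are defined in Section \ref{sec:def}. Section \ref{sec:alg} collects some elementary estimates, which are used in Section \ref{sec:cd} to prove the CD condition. Section \ref{sec:opt} treats the value $N=\max D$. The Main Theorem and the statements above are deduced in Section \ref{sec:con}.

\section{Preliminary Notions}\label{sec:pre}

\subsection{Curvature Dimension Bounds}

Metric measure spaces $(X,\di,\m)$ are complete and separable, and $\m$ is locally finite with full support. Balls are open. Geodesics are minimizing and have constant speed on $[0,1]$, and $e_t(\gamma)=\gamma_t$. An optimal geodesic plan is a probability measure $\pi$ on geodesics such that $(e_0,e_1)_\#\pi$ is optimal for the cost $\di^2$. Let $\mathsf s$ solve $(N-1)\mathsf s''+K\mathsf s=0$ with $\mathsf s(0)=0$, $\mathsf s'(0)=1$. Put $\tau^{(t)}_{K,N}(r)=t^{1/N}(\mathsf s(tr)/\mathsf s(r))^{1-1/N}$, with value $t$ if $r=0$ and $+\infty$ if $Kr^2\ge(N-1)\pi^2$.

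\begin{definition}
Let $N\in(1,\infty)$. The space $X$ is $\CD(K,N)$ if any two absolutely continuous measures in $\mathscr P_2(X)$ are joined by an optimal geodesic plan $\pi$ such that
\[
\int\rho_t^{1-1/N'}\de\m\ \ge\int \mathcal R_{t,N'}\de\pi\qquad\text{for all }t\in[0,1],\ N'\ge N.
\]
Here $\rho_t$ is the density of the absolutely continuous part of $(e_t)_\#\pi$, and
\[
\mathcal R_{t,N'}(\gamma)=\tau^{(1-t)}_{K,N'}(\di(\gamma_0,\gamma_1))\,\rho_0(\gamma_0)^{-1/N'}+\tau^{(t)}_{K,N'}(\di(\gamma_0,\gamma_1))\,\rho_1(\gamma_1)^{-1/N'}.
\]
For $N=\infty$ one requires $K$-convexity of the relative entropy instead. The space is \emph{very strict} $\CD(K,N)$ if $\pi$ can be chosen so that the inequality also holds after reweighting $\pi$ by any bounded density and restricting the geodesics to any subinterval.
\end{definition}

The CD condition becomes weaker when $K$ decreases or $N$ increases, and it passes to closed convex subsets of positive measure. Multiplying $\di$ by $r$ replaces $K$ with $K/r^2$. For $N<\infty$ a $\CD(K,N)$ space is proper and geodesic, and has Hausdorff dimension at most $N$ \cite{St2}. We also use two deeper results.

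\begin{theorem}[Schultz \cite{Sc1,Sc2}]\label{thm:schultz}
In a very strict $\CD(K,N)$ space, $N\in(1,\infty]$, any two absolutely continuous measures in $\mathscr P_2(X)$ are joined by an optimal transport map.
\end{theorem}

\begin{theorem}[Rajala \cite{Ra}]\label{thm:mcp}
A $\CD(K,N)$ space with $N<\infty$ satisfies the measure contraction property. In particular there is $c=c(K,N)\geq0$ such that, for every $x\in X$ and every Borel set $A\subset B_r(x)$ of positive measure, some optimal geodesic plan $\pi$ from $\delta_x$ to $\m|_A/\m(A)$ satisfies
\[
t^Ne^{-cr^2}\,\m(A)\,(e_t)_\#\pi\le\m\qquad\text{for all }t\in(0,1].
\]
\end{theorem}

\subsection{Weighted Finsler Manifolds}

By a \emph{smooth} Finsler metric we mean one that is reversible, strongly convex and smooth off the zero section. Let $(M,F)$ be such a manifold, of dimension $n\geq 2$, with a smooth positive measure $\m$. Along the geodesic $\gamma$ with $\dot\gamma(0)=Z_0$ write $\m=e^{-\psi}\mathrm{vol}_{g_{\dot\gamma}}$, where $g$ is the fundamental tensor. For $N>n$, Ohta's weighted Ricci curvature \cite{Oh} is
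\[
\Ric_N(Z_0)=\Ric(Z_0)+\psi''(0)-\frac{\psi'(0)^2}{N-n}.
\]

\begin{prop}\label{prop:ohta}
Let $(X,\di,\m)$ be proper and geodesic. Let $M\subset X$ be an open set of full measure containing every geodesic with endpoints in $M$. Assume that $M$ is a smooth weighted Finsler manifold as above, with $\Ric_N\ge KF^2$. Then every optimal geodesic plan $\pi$ between absolutely continuous measures satisfies
\begin{equation}\label{eq:pointwise}
(e_t)_\#\pi\ll\m\quad\text{and}\quad\rho_t(\gamma_t)^{-1/N'}\ge\mathcal R_{t,N'}(\gamma)\quad\text{for $\pi$-a.e. }\gamma,
\end{equation}
for all $t\in[0,1]$ and $N'\ge N$. In particular $X$ is very strict $\CD(K,N')$ for every $N'\in[N,\infty]$.
\end{prop}

\begin{proof}
For complete $M$, \eqref{eq:pointwise} is the Jacobian inequality by which Ohta proves \cite[Theorem 1.2]{Oh}. It uses the curvature bound only along the geodesics of the transport. If the marginals have compact support in $M$, the geodesics joining the supports fill a compact subset of $M$. Multiply $F$ by a smooth function $\ge1$, equal to $1$ near this set, so that $M$ becomes complete. This changes neither the distances nor the geodesics between the supports, so \eqref{eq:pointwise} holds. In general, restrict $\pi$ to the geodesics with endpoints in an exhausting sequence of compact subsets of $M$, and pass to the monotone limit of the densities. Finally, reweightings and restrictions of optimal geodesic plans are optimal, which gives the last claim.
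\end{proof}

Inequality \eqref{eq:pointwise} implies the CD condition in the form of \cite[Definition 29.8]{Vi}, which in turn implies the one given above. Villani's stability theorem \cite[Corollary 29.23, Theorems 29.24 and 29.25]{Vi} therefore yields the following.

\begin{theorem}\label{thm:stab}
A (pointed) measured Gromov Hausdorff limit of spaces as in Proposition \ref{prop:ohta}, with fixed $K$ and $N$, is a $\CD(K,N)$ space.
\end{theorem}

The next standard criterion allows us to bound $\Ric_N$ without computing a Finsler connection. We write $\dv_\m$ for the divergence with respect to $\m$ and $F^*$ for the dual norm.

\begin{lemma}\label{lem:crit}
Let $Z_0\in T_oM$ be a unit vector. Suppose that
\begin{equation}\label{eq:crit}
Z(\dv_\m Z)+\frac{(\dv_\m Z)^2}{N-1}+K\le0\quad\text{at }o
\end{equation}
whenever $Z$ is the Finsler gradient of a smooth local solution of $F^*(d\varphi)=1$ and $Z(o)=Z_0$. Then $\Ric_N(Z_0)\ge K$.
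\end{lemma}

\begin{proof}
Let $\mathcal S$ be the shape operator of the level sets of $\varphi$, a $g_Z$-symmetric endomorphism of $\ker d\varphi$. The Bochner formula \cite[Section 3]{OS} gives
\[
\dv_\m Z=\tr\mathcal S-\psi',\qquad Z(\dv_\m Z)=-|\mathcal S|^2-\Ric(Z)-\psi''.
\]
Taking for $\varphi$ the signed distance from a suitable hypersurface normal to $Z_0$, we can prescribe $\mathcal S$ at $o$. For $\mathcal S=-\frac{\psi'(0)}{N-n}\,\mathrm{Id}$ the left hand side of \eqref{eq:crit} equals $K-\Ric_N(Z_0)$.
\end{proof}

\section{Definition of the Metric Measure Spaces}\label{sec:def}

Fix an integer $n\ge2$, a real number $N>n$, and put $N_0=\frac12(N+n)-1\in(n-1,N-1)$. The construction uses a base, a fibre and some profile functions.

The \emph{base} is a triple $(I,s,K)$ chosen among
\[
(\R,\,1,\,0),\qquad(\R/2\pi\mathbb Z,\,1,\,0),\qquad([0,\pi],\,\sin,\,N-1).
\]
In each case $(N-1)s''+Ks=0$, and $\frac12\le s\le1$ on $[1,2]$.

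The \emph{fibre} $Y$ is the Euclidean cube $[-1,1]^{n-1}$, with weight $V(y)=\kappa|y|^2$ and $\kappa=\frac{N_0-n+1}{4(n-1)}$. For $n\ge3$ we also allow the unit sphere $S^{n-1}$, with $V=0$ and $\kappa=1$. In both cases
\begin{equation}\label{eq:fibre}
\Ric_Y(v,v)+\nabla^2V(v,v)-\frac{dV(v)^2}{N_0-n+1}\ge\kappa|v|^2.
\end{equation}

Let $\Omega_2,\dots,\Omega_n$ be arbitrary pairwise disjoint open subsets of $(1,2)$. Given $\delta\in(0,1]$, choose smooth functions $f_k:I\to[0,\infty)$ with
\[
\{f_k>0\}=\Omega_k,\qquad f_k,\ |f_k'|,\ |f_k''|\le\delta.
\]
Let $P_k$ be the orthogonal projection of $TY$ onto the first $k-1$ coordinates. For the sphere we require $\Omega_k=\emptyset$ for $k<n$, and we only use $P_n=\mathrm{Id}$. We identify vectors and covectors of $I\times Y$ through the product Riemannian metric. Points are written $(x,y)$, vectors $(u,v)$ and covectors $(p,\eta)$.

\begin{definition}
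For $0<\eps\le\delta^2$ set
\begin{gather*}
g(f,\sigma)=\frac{\sigma^2}{\sqrt{\eps^2+f^2\sigma^2}+\eps},\\
G(x,\eta)=\frac1{s(x)^2}\Big[\frac{|\eta|^2}{2\eps}+\sum_k\Big(g\big(f_k(x),|P_k\eta|\big)-g\big(0,|P_k\eta|\big)\Big)\Big],\\
F_\eps(x;u,v)=\max\big\{pu+\langle\eta,v\rangle\ :\ p^2+2G(x,\eta)\le1\big\}.
\end{gather*}
The space $X_\eps$ is $I\times Y$ with the length distance $\di_\eps$ of $F_\eps$ and the measure
\[
\m=s(x)^{N-1}e^{-V(y)}\de x\de\mathrm{vol}_Y(y).
\]
If $I=[0,\pi]$, each of the two end fibres is identified to a point. We denote by $M$ the product of the interiors of $I$ and $Y$.
\end{definition}

The function $p^2+2G$ is smooth, even and proper in $(p,\eta)$. Its Hessian in $(p,\eta)$ is positive definite, see \eqref{eq:A} below. Hence $F_\eps$ is a smooth Finsler metric. Where all the $f_k$ vanish, $F_\eps^2=u^2+\eps s^2|v|^2$.

\begin{lemma}\label{lem:convex}
If $\delta\operatorname{diam}Y<\pi$, every geodesic of $X_\eps$ with endpoints in $M$ is contained in $M$.
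\end{lemma}

\begin{proof}
If $I=[0,\pi]$, near each tip $X_\eps$ is a spherical cone over a space of diameter $\sqrt\eps\operatorname{diam}Y<\pi$. So no geodesic has a tip as an interior point. It remains to consider the faces of the cube. The formula for $F_\eps$ does not involve $y$, so it defines a metric on $\operatorname{int}I\times\R^{n-1}$. This metric is even in each $v_i$, hence nondecreasing in each $|v_i|$. Thus the nearest point projection of $\R^{n-1}$ onto the cube does not increase lengths, and our geodesic is minimizing in the larger manifold too. It is therefore a reparametrized trajectory of the Hamiltonian $p^2/2+G$. Along it $\eta$ is constant and $\dot y_i$ is a positive multiple of $\eta_i$. Each $y_i$ is then monotone, and stays in $(-1,1)$.
\end{proof}

We now let $\eps\downarrow0$. Then $G$ increases, and $g(f,\sigma)\uparrow\sigma/f$ for $f>0$. Hence $F_\eps$ decreases to
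\begin{equation}\label{eq:F0}
F_0(x;u,v)=\max_{|p|\le1}\Big(pu+(1-p^2)\,\tfrac12s(x)^2f_k(x)\,|P_kv|\Big)\qquad\text{for }x\in\Omega_k,
\end{equation}
and to $F_0=|u|$ for $x\notin\bigcup_k\Omega_k$. By monotone convergence of lengths, $\di_\eps$ decreases to the length pseudodistance $\di$ of $F_0$.

\begin{definition}
The space $(X,\di,\m)$ is the quotient of $I\times Y$ by the relation $\di=0$, with the pushforward of $\m$.
\end{definition}

\begin{prop}\label{prop:limit}
As $\eps\to0$, the spaces $X_\eps$ converge to $X$ in the measured Gromov Hausdorff sense (pointed, if $I=\R$). The fibre of $X$ over a point outside $\bigcup_k\Omega_k$ is a single point. The part of $X$ over $\Omega_k$ is $\Omega_k\times[-1,1]^{k-1}$ (respectively $\Omega_n\times S^{n-1}$). There $\di$ is locally the length distance of a locally Lipschitz field of norms, so this part has topological and Hausdorff dimension $k$.
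\end{prop}

\begin{proof}
Since $\di\le\di_\eps$, the function $\di$ is continuous, and Dini's theorem shows that $\di_\eps\to\di$ uniformly on compact sets. The quotient map is onto and preserves the measure, so the convergence follows. By \eqref{eq:F0}, over $\Omega_k$ we have
\[
\max\{|u|,\tfrac12s^2f_k|P_kv|\}\le F_0\le|u|+\tfrac12s^2f_k|P_kv|.
\]
Hence two points have distance zero exactly when they have the same $x$ and, if $x\in\Omega_k$, the same $P_ky$. Over $\Omega_k$, formula \eqref{eq:F0} is a norm in $(u,P_kv)$ and is locally Lipschitz in $x$.
\end{proof}

Note that $F_0=|u|$ on a whole cone of directions around $\partial_x$. This is the same flatness that the $\ell^\infty$ norm provides in \cite{KR,M1}.

\section{Preliminary Algebraic Lemmas}\label{sec:alg}

Call $x\in(1,2)$ \emph{admissible} if it lies in some $\Omega_k$, or if all the $f_k$ vanish near it. In the first case put $(f,P)=(f_k,P_k)$, and in the second $(f,P)=(0,\mathrm{Id})$. Write $\eta_1=P\eta$, $\eta_2=\eta-\eta_1$, $\sigma=|\eta_1|$ and $a=s^{-2}\in[1,4]$. Near an admissible $x$,
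\[
G=a\Big(g(f,\sigma)+\frac{|\eta_2|^2}{2\eps}\Big).
\]
A covector $(p,\eta)$ over such an $x$ is \emph{admissible} if $p^2+2G=1$ and $\sigma>0$. These covectors are dense in the unit cosphere bundle over $[1,2]$. For an admissible covector set
\[
R=\sqrt{\eps^2+f^2\sigma^2},\qquad\omega=\frac\sigma R=\partial_\sigma g,\qquad e=\frac{\eta_1}\sigma,\qquad b=\frac{s'}s,\qquad\beta=ff'\omega^2.
\]
The gradient of $p^2/2+G$ with respect to $(p,\eta)$ is
\[
W=p\,\partial_x+v,\qquad v=v_1+v_2,\qquad v_1=a\omega e,\qquad v_2=a\eta_2/\eps .
\]
Its Hessian $A$ is block diagonal:
\begin{equation}\label{eq:A}
A\partial_x=\partial_x,\quad Ae=A_ee\ \text{ with }A_e=a\,\partial_\sigma\omega=\frac{a\eps^2}{R^3},\quad A=\frac aR\text{ on }e^\perp\cap\operatorname{im}P,\quad A=\frac a\eps\text{ on }\ker P.
\end{equation}
A subscript $x$ denotes the partial derivative at fixed $\eta$. Since $\partial_f\omega=-f\omega^3$,
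\begin{equation}\label{eq:z}
v_x=-z,\qquad z:=2bv+\beta v_1.
\end{equation}
Finally put
\[
w=|v|,\qquad L=\langle\eta,v\rangle=a\Big(\sigma\omega+\frac{|\eta_2|^2}\eps\Big),\qquad\lambda=1-2G+L=p^2+L=F_\eps(W).
\]

Until the end of Section \ref{sec:cd}, implicit constants depend only on $n$ and $N$. In particular they do not depend on $\eps$ or $\delta$. We call a quantity \emph{small} if it is $O(\delta\min\{w,w^2\})$.

\begin{lemma}\label{lem:small}
At an admissible covector, $\frac12\le\lambda\le1$ and $\eps|v_2|^2\le4$. The quantities $G$, $1-\lambda$, $G_x$, $\lambda_x$ and $\beta$ are small, while $G_{xx}$ and $\lambda_{xx}$ are $O(\delta w^2)$.
\end{lemma}

\begin{proof}
Since $\eps\le R$ we have $g\le\sigma\omega=R\omega^2\le2g$, hence $G\le L\le2G\le1$. This gives the bounds on $\lambda$, and also $\eps|v_2|^2\le2aG\le4$. Moreover $g\le\frac12$, so $R=\eps+f^2g\le2\delta^2$. Therefore
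\[
G\le aR\omega^2+\frac{\eps|v_2|^2}{2a}\le2\delta^2w^2.
\]
Combined with $G\le\frac12$ this gives $G\le\delta w$. So $G$, $L$ and $1-\lambda$ are small. Next,
\begin{align*}
\partial_fg&=-f\,\frac{g^2}R,&\partial_f^2g&=\frac{g^2}R\Big(\frac{2f^2g}R+f^2\omega^2-1\Big),\\
\partial_f(\sigma\omega)&=-\sigma\omega\cdot f\omega^2,&\partial^2_f(\sigma\omega)&=\sigma\omega\cdot\omega^2(3f^2\omega^2-1).
\end{align*}
We have $g^2/R\le\omega^2/2$, $\sigma\omega\le1$, $f^2g\le R$ and $f\omega\le1$. Hence both first derivatives are bounded by $f\omega^2$ and both second derivatives by $2\omega^2$. Since $\omega\le w$ and $f\le1$, we have $f\omega^2\le\min\{w,w^2\}$. The remaining claims follow from the chain rule, because $|f'|,|f''|\le\delta$ and $a',a''$ are bounded.
\end{proof}

The eigenvalue $A_e$ has no uniform lower bound. The next lemma controls the terms in which this could matter. Given a symmetric endomorphism $Q$, put
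\[
S=A^{1/2}QA^{1/2},\qquad\E=\delta\,(|S|^2+w^2),
\]
where $|S|$ is the Hilbert--Schmidt norm. We will often use that a small quantity times $O(1+w+|S|)$ is $O(\E)$.

\begin{lemma}\label{lem:Q}
Assume that $QW=-G_x\partial_x$. Then
\begin{enumerate}
\item $Q(\partial_x,v)=O(\E)$ and $Q(\partial_x,z)=O(\E)$;
\item $\tr S$ differs by a small quantity from a number $t_0$ with $t_0^2\le(n-1)|S|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q_i=Q(\partial_x,v_i)$. By \eqref{eq:A} and Lemma \ref{lem:small},
\[
|q_2|\le\sqrt\eps\,|v_2||S|\le\min\{2,\delta w\}\,|S|,
\]
so $q_2=O(\E)$. The assumption gives $pS(\partial_x,\partial_x)+q_1+q_2=-G_x$, and therefore
\begin{equation}\label{eq:q1}
|q_1|\le3|S|+|G_x|.
\end{equation}
In particular $\beta q_1=O(\E)$. To estimate $q_1$ itself we distinguish two cases. If $f\sigma\ge\eps$, then $w\ge\omega\ge1/(\sqrt2f)$, so $1\le\sqrt2\,\delta w$ and \eqref{eq:q1} gives $q_1=O(\E)$. If $f\sigma<\eps$, then $R\le\sqrt2\,\eps$ and $A_e\ge1/(4\eps)$, so
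\[
|q_1|=|v_1|\,A_e^{-1/2}\,|S(\partial_x,e)|\le2\delta w|S|=O(\E).
\]
This proves the first claim.

For the second, let $\zeta=A^{-1/2}W$. Then $S\zeta=-G_x\partial_x$ and
\[
|\zeta|^2=p^2+a\omega^2\frac{R^3}{\eps^2}+\frac{a|\eta_2|^2}\eps\ge p^2+L\ge\frac12.
\]
Hence $S(\zeta,\zeta)/|\zeta|^2$ is small. Take for $t_0$ the trace of the form $S$ on the $(n-1)$-dimensional space $\zeta^\perp$.
\end{proof}

\section{Proof of CD Condition}\label{sec:cd}

In this section $\nabla$ and $\dv$ refer to the product Riemannian metric of $I\times Y$, for which $\partial_x$ and $P$ are parallel. Let $\varphi$ be a smooth local solution of $F_\eps^*(d\varphi)=1$ such that $d\varphi=(p,\eta)$ is admissible, and let $Q=\nabla^2\varphi$. All the quantities of Section \ref{sec:alg} become functions or tensor fields, and the Finsler gradient of $\varphi$ is $Z=W/\lambda$. Differentiating $p^2/2+G=\frac12$ we find
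\begin{equation}\label{eq:constraint}
QW=-G_x\partial_x.
\end{equation}
So Lemma \ref{lem:Q} applies. Moreover $Wp=-G_x$, while $\sigma$ and $|\eta_2|$ are constant along the flow of $W$.

\begin{lemma}\label{lem:riccati}
We have $\dv W=\tr S$ and
\[
W(\tr S)=-|S|^2-2bp\tr S-\Ric_Y(v,v)+O(\E).
\]
\end{lemma}

\begin{proof}
By the chain rule and \eqref{eq:z}, $\nabla W=AQ-z\otimes dx$. Since $dx(z)=0$, and using \eqref{eq:constraint},
\begin{equation}\label{eq:nablaW}
\dv W=\tr S,\qquad\tr(\nabla W\circ\nabla W)=|S|^2-2Q(\partial_x,z),\qquad\nabla_WW=-G_x\partial_x-pz.
\end{equation}
Again by \eqref{eq:z}, $\dv(G_x\partial_x)=G_{xx}-Q(\partial_x,z)$. Also $\dv(pz)=Q(\partial_x,z)+p\dv z$. Thus
\[
\dv(\nabla_WW)=-G_{xx}-p\dv z.
\]
To compute $\dv z$, note that $\dv v=\tr S-S(\partial_x,\partial_x)$ and $\dv v_1=\tr(PS)$. Furthermore $v_1(\sigma)=Q(v_1,e)=a\omega\,Q(e,e)$, so that
\[
v_1(\beta)=2ff'\omega\,\partial_\sigma\omega\;v_1(\sigma)=2\beta A_eQ(e,e)=2\beta S(e,e).
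\]
Therefore
\[
\dv z=2b\big(\tr S-S(\partial_x,\partial_x)\big)+\beta\big(\tr(PS)+2S(e,e)\big).
\]
The last summand is $O(\E)$. By \eqref{eq:constraint} and Lemma \ref{lem:Q}, so is $pS(\partial_x,\partial_x)=-G_x-Q(\partial_x,v)$. Hence $\dv(\nabla_WW)=-2bp\tr S+O(\E)$. Every vector field on a Riemannian manifold satisfies
\[
W(\dv W)=\dv(\nabla_WW)-\tr(\nabla W\circ\nabla W)-\Ric(W,W).
\]
Here $\Ric(W,W)=\Ric_Y(v,v)$, and $Q(\partial_x,z)=O(\E)$ by Lemma \ref{lem:Q}. The claim follows.
\end{proof}

\begin{theorem}\label{thm:cd}
There is $\delta_0=\delta_0(n,N)>0$ such that, for $\delta\le\delta_0$ and every $0<\eps\le\delta^2$, the manifold $(M,F_\eps,\m)$ has $\Ric_N\ge KF_\eps^2$. Consequently $X_\eps$ is a very strict $\CD(K,N')$ space for all $N'\in[N,\infty]$, and $X$ is a $\CD(K,N)$ space.
\end{theorem}

\begin{proof}
Once the curvature bound is proved, the rest follows from Lemma \ref{lem:convex}, Propositions \ref{prop:ohta} and \ref{prop:limit}, and Theorem \ref{thm:stab}.

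Over the complement of $[1,2]$ the metric is the Riemannian warped product $dx^2+\eps s^2g_Y$. The usual formula for its weighted Ricci curvature (see \cite{Ke}) reads
\[
\Ric_N(u,v)=-(N-1)\frac{s''}su^2+\Ric^Y_{N-1}(v)-\eps\big(ss''+(N-2)s'^2\big)|v|^2,
\]
where $\Ric^Y_{N-1}$ is the weighted Ricci curvature of $(Y,e^{-V}\mathrm{vol}_Y)$. By \eqref{eq:fibre} we get $\Ric_N-KF_\eps^2\ge(\kappa-(N-2)\eps)|v|^2$, which is nonnegative for small $\delta$.

Over $[1,2]$, by Lemma \ref{lem:crit} and the continuity of $\Ric_N$, it suffices to check \eqref{eq:crit} for $\varphi$ as at the beginning of this section. We first work with $W$ in place of $Z$. Put
\[
T=\tr S-dV(v),\qquad\Delta=\dv_\m W=T+(N-1)bp,\qquad\mathcal C=\Ric_Y(v,v)+\nabla^2V(v,v).
\]
By \eqref{eq:nablaW},
\[
W(dV(v))=\nabla^2V(v,v)-p\,dV(z)=\nabla^2V(v,v)-2bp\,dV(v)+O(\E).
\]
Together with Lemma \ref{lem:riccati} this gives
\[
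WT=-|S|^2-2bpT-\mathcal C+O(\E).
\]
Since $(N-1)(b'+b^2)=-K$ and $Wp=-G_x$, we also have
\[
(N-1)W(bp)=-Kp^2-(N-1)b^2p^2+O(\E).
\]
When we add $\Delta^2/(N-1)=T^2/(N-1)+2bpT+(N-1)b^2p^2$, the terms containing $b$ cancel:
\begin{equation}\label{eq:W}
W\Delta+\frac{\Delta^2}{N-1}+Kp^2=-|S|^2+\frac{T^2}{N-1}-\mathcal C+O(\E).
\end{equation}

We now pass to $Z=W/\lambda$. The quantity $\lambda=1-2G+L$ is a function of $x$, $\sigma$ and $|\eta_2|$, and the last two are constant along $W$. Hence $\Lambda:=W(\log\lambda)=p\lambda_x/\lambda$ is small, and
\[
W\Lambda=\frac{p^2\lambda_{xx}-G_x\lambda_x}\lambda-\Lambda^2=O(\E).
\]
We have $\dv_\m Z=(\Delta-\Lambda)/\lambda$ and $\Delta=O(1+w+|S|)$. Moreover $\lambda^2-p^2=\lambda^2-1+2G$ is small. Therefore
\begin{align*}
\lambda^2\Big(Z(\dv_\m Z)+\frac{(\dv_\m Z)^2}{N-1}+K\Big)&=W\Delta-W\Lambda-\Lambda(\Delta-\Lambda)+\frac{(\Delta-\Lambda)^2}{N-1}+K\lambda^2\\
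&=W\Delta+\frac{\Delta^2}{N-1}+Kp^2+O(\E).
\end{align*}
It remains to show that \eqref{eq:W} stays nonpositive after adding $O(\E)$. By Lemma \ref{lem:Q} and the Cauchy--Schwarz inequality,
\[
T^2=(t_0-dV(v))^2+O(\E)\le N_0\Big(|S|^2+\frac{dV(v)^2}{N_0-n+1}\Big)+O(\E).
\]
Since $N_0<N-1$, inequality \eqref{eq:fibre} now yields
\[
\lambda^2\Big(Z(\dv_\m Z)+\frac{(\dv_\m Z)^2}{N-1}+K\Big)\le-\Big(1-\frac{N_0}{N-1}\Big)|S|^2-\kappa w^2+C\delta\,(|S|^2+w^2),
\]
with $C=C(n,N)$. The right hand side is nonpositive when $\delta$ is small enough.
\end{proof}

\section{Optimality of the Dimension Bound}\label{sec:opt}

We now show that the assumption $N>n$ cannot be relaxed to $N=n$ by a better choice of the norms or of the measure.

\begin{definition}\label{def:pf}
A \emph{Finsler region} of dimension $k\geq1$ in a metric space $(X,\di)$ is a nonempty connected open set $U$ which is a smooth $k$-manifold, and on which $\di$ locally coincides with the length distance of a locally Lipschitz function $F:TU\to\R$ that is a norm on each tangent space. The space $X$ is \emph{piecewise Finsler} if it contains finitely many disjoint Finsler regions $U_i$, of dimensions $k_i$, with dense union and with $\mathcal H^{k_i}(\partial U_i)=0$.
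\end{definition}

The key point is that the volume density is constant on a region of dimension $N$. For $\mathsf{RCD}$ spaces the corresponding statement is proved in \cite{BGHZ}. Two ingredients of our argument have antecedents. The vanishing of the first order term in the averaged volume of small balls is exploited in \cite{KLP}, and differentiability of distance functions is combined with measure contraction in \cite{Li}.

\begin{prop}\label{prop:density}
Let $U$ be an $n$-dimensional Finsler region of a $\CD(K,n)$ space, $n\ge2$. Then there is $\theta<\infty$ such that, with $c$ as in Theorem \ref{thm:mcp},
\[
\m(B_r(x))\le\theta e^{cr^2}r^n\qquad\text{for all }x\in\overline U,\ r>0.
\]
\end{prop}

\begin{proof}
Work in a small coordinate ball $B\Subset U$, where ``a.e.'' refers to the Lebesgue measure. Let $\rho$ be the density of the absolutely continuous part of $\m$, and let $\alpha(x)$ be the Lebesgue volume of the unit ball of $F(x,\cdot)$. By the Lebesgue differentiation theorem,
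\[
\theta_r(x):=e^{-cr^2}r^{-n}\m(B_r(x))\longrightarrow\theta(x):=\alpha(x)\rho(x)\qquad\text{as }r\to0,\text{ for a.e. }x,
\]
and $\theta\in L^1(B)$. By the theorems of Rademacher and Fubini, for a.e. $x$ the differential $\xi(x,y)$ of $\di(\cdot,y)$ at $x$ exists for $\m$-a.e. $y\in X$, and $|\xi|\le C$. Define
\[
J_r(x)=e^{-cr^2}r^{-n}\int_{B_r(x)}\xi(x,y)\de\m(y),\qquad u_r(x)=r^{-n-1}\int(r-\di(x,y))_+\de\m(y).
\]
Then $u_r$ is Lipschitz, and $r\,du_r=-e^{cr^2}J_r$ a.e.

\emph{Step 1: $\theta_r\le\theta$ for all $r$, and $|du_r|\le C(\theta-\theta_r)/r$ for small $r$.} Fix $x$ with the properties above. If $\gamma$ is a geodesic from $x$, the nonnegative function
\[
\di(\cdot,\gamma_t)+\di(\gamma_t,\gamma_1)-\di(\cdot,\gamma_1)
\]
vanishes at $x$. So $\xi(x,\gamma_t)=\xi(x,\gamma_1)$ whenever both exist. Apply Theorem \ref{thm:mcp} with $A=B_r(x)$. The measure $t^ne^{-cr^2}\m(A)(e_t)_\#\pi$ is bounded above by $\m|_{B_{tr}(x)}$. Its mass is $(tr)^n\theta_r(x)$, and the integral of $\xi(x,\cdot)$ against it is $(tr)^nJ_r(x)$. Comparing the two measures, we get
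\[
\big|e^{ct^2r^2}J_{tr}-J_r\big|\le C\big(e^{ct^2r^2}\theta_{tr}-\theta_r\big).
\]
Let $t\to0$. We find that $\theta_r\le\theta$, that $J_r$ has a limit $J_0$ as $r\to0$, and that $|J_0-J_r|\le C(\theta-\theta_r)$.

Since $u_r(x)=r^{-n-1}\int_0^r\m(B_t(x))\de t$, dominated convergence gives $u_r\to\theta/(n+1)$ and $J_r\to J_0$ in $L^1(B)$. On the other hand $r\,du_r\to0$ in the sense of distributions. Hence $J_0=0$, which proves the claim.

\emph{Step 2: $\int\chi\,(\theta-\theta_r)\de x=o(r)$ for every nonnegative $\chi\in C_c^\infty(B)$.} For a Euclidean unit vector $e$, define $\ell=\ell(y,e,r)$ by $\int_0^\ell F(y+te,e)\de t=r$. The points $y+te$ with $0\le t<\ell$ belong to $B_r(y)$. By Fubini's theorem,
\begin{equation}\label{eq:polar}
e^{cr^2}\int\chi\,\theta_r\de x\ge\int\rho(y)\int_{S^{n-1}}r^{-n}\int_0^\ell\chi(y+te)\,t^{n-1}\de t\de e\de y.
\end{equation}
For a.e. $(y,e)$ the function $t\mapsto F(y+te,e)$ has a derivative $h(y,e)$ at $t=0$. Since $F$ is even in the vector variable, $h$ is odd in $e$. Writing $F=F(y,e)$, we have $\ell=r/F-hr^2/(2F^3)+o(r^2)$, so
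\[
r^{-n}\int_0^\ell\chi(y+te)\,t^{n-1}\de t=\frac{\chi(y)}{nF^n}+r\Big(\frac{\partial_e\chi(y)}{(n+1)F^{n+1}}-\frac{\chi(y)h}{2F^{n+2}}\Big)+o(r).
\]
The remainder is $O(r)$ uniformly, because $F$ is Lipschitz. The first term integrates over the sphere to $\chi(y)\alpha(y)$, and the second is odd in $e$. By dominated convergence the right hand side of \eqref{eq:polar} is $\int\chi\theta\de y+o(r)$. Since $\theta_r\le\theta$, the claim follows.

The two steps show that $du_r\to0$ in $L^1_{\rm loc}(B)$, so $\theta$ is constant a.e. in $B$. As $\theta=\lim\theta_r$ does not depend on the chart and $U$ is connected, the constant is the same throughout $U$. Thus $\theta_r\le\theta$ on a dense subset of $U$. The function $x\mapsto\m(B_r(x))$ is lower semicontinuous, so the bound extends to $\overline U$.
\end{proof}

\begin{theorem}\label{thm:endpoint}
Let $X$ be a piecewise Finsler $\CD(K,n)$ space, $n\ge2$. If one of its regions has dimension $n$, then all of them do.
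\end{theorem}

\begin{proof}
No region has dimension larger than $n$. Let $X'$ be the closure of the union of the regions of dimension $n$, and $X''$ the closure of the union of the others. Suppose that $X''\ne\emptyset$, and put $\Sigma=X'\cap X''$. The set $\Sigma$ is contained in the boundaries of the regions of dimension at most $n-1$, so $\mathcal H^{n-1}(\Sigma)=0$. By Proposition \ref{prop:density}, $\m(B_r(o))\le Cr^n$ for all $o\in\Sigma$ and $r\le2$.

Choose a point $x$ in a region of dimension $n$, and a small ball $A$ in a region of lower dimension. Take $r_0\le1$ such that both have distance at least $3r_0$ from $\Sigma$, and take $r$ with $A\subset B_r(x)$. Let $\pi$ be given by Theorem \ref{thm:mcp}. Since $X=X'\cup X''$, every geodesic from $x$ to $A$ meets $\Sigma$.

Cover $\Sigma$ by balls $B_{r_i}(o_i)$ with $o_i\in\Sigma$ and $r_i\le r_0$. If a geodesic from $x$ to $A$ meets $B_{r_i}(o_i)$, it stays in $B_{2r_i}(o_i)$ during a subinterval of $[r_0/r,1]$ of length at least $r_i/r$. Hence
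\[
1\le\sum_i\frac r{r_i}\int_{r_0/r}^1(e_t)_\#\pi\big(B_{2r_i}(o_i)\big)\de t\le C'\sum_i\frac{\m(B_{2r_i}(o_i))}{r_i}\le C''\sum_ir_i^{n-1},
\]
with constants independent of the cover. This contradicts $\mathcal H^{n-1}(\Sigma)=0$.
\end{proof}

\section{Conclusions}\label{sec:con}

From now on $\delta\le\delta_0(n,N)$, so that Theorem \ref{thm:cd} applies.

\begin{proof}[Proof of the Main Theorem]
The condition is necessary. Indeed $\max D\le N$ by the bound on the Hausdorff dimension, and if equality holds then $D=\{N\}$ by Theorem \ref{thm:endpoint}.

For the converse, by scaling and by monotonicity in $K$ we may assume $K=N-1$. If $D=\{N\}$ take the round sphere. If $D=\{1\}$ take $[0,\pi]$ with the weight $\sin^{N-1}$. In the remaining cases $n=\max D$ satisfies $2\le n<N$. Divide $[1,2]$ into consecutive intervals with interiors $I_k$, $k\in D$. Put $\Omega_k=I_k$ for $k\in D\setminus\{1\}$, and $\Omega_k=\emptyset$ otherwise. With base $[0,\pi]$ and the cube as fibre, Theorem \ref{thm:cd} provides a $\CD(N-1,N)$ space $X$.

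The fibres of $X$ over $1$ and $2$ are cut points. So the part of $X$ over $[1,2]$ is compact and convex, and is itself $\CD(N-1,N)$. By Proposition \ref{prop:limit} the sets $I_k\times(-1,1)^{k-1}$, $k\in D$, are disjoint Finsler regions, and their union is dense in it. The boundary of the $k$-th region consists of two points and of lateral faces which are locally bi-Lipschitz to subsets of $\R^{k-1}$. It is therefore $\mathcal H^k$-negligible.
\end{proof}

Theorem \ref{thm:endpoint} also shows that the examples of \cite{KR,M1} do not satisfy $\CD(K,2)$ for any $K$ and any measure with full support.

We turn to the question of Schultz.

\begin{theorem}\label{thm:unstable}
Let $K\in\R$ and $N\in(2,\infty]$. There is a sequence of compact very strict $\CD(K,N)$ spaces whose measured Gromov Hausdorff limit is not very strict $\CD(K',N')$ for any $K'$ and $N'$. For $K\le0$ and $N>3$ the sequence can be chosen to consist of closed smooth weighted Finsler manifolds, diffeomorphic to $S^1\times S^2$.
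\end{theorem}

\begin{proof}
By Theorem \ref{thm:cd} and scaling it is enough to treat finite $N$. For the first claim take $n=2$, the base $[0,\pi]$ and the cube. For the second take $n=3$, the circle as base and the sphere as fibre. In both cases let $\Omega_n=(1,2)$. The spaces $X_\eps$ are very strict CD and converge to $X$. By Theorem \ref{thm:schultz} it suffices to find two absolutely continuous measures on $X$ that are not joined by an optimal map.

Let $\mu_0$ and $\mu_1$ be the normalized restrictions of $\m$ to the parts of $X$ over $(\frac12,1)$ and $(1,2)$. For $x\in(\frac12,1)$, the point of $X$ over $x$ is represented by $(x,y)$ for every $y\in Y$. Hence its distance from any $(x',y')$ with $x'\in(1,2)$ is $x'-x$. So every optimal plan projects to the optimal plan between the projections of $\mu_0$ and $\mu_1$ on the line, and the latter is induced by an increasing bijection $h$. An optimal map would therefore have the form $x\mapsto(h(x),y(x))$. Then $\mu_1$ would be concentrated on the graph of $y\circ h^{-1}$, which is $\m$-negligible by Fubini's theorem.
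\end{proof}

In the second case the limit is a circle in which an arc has been replaced by a three-dimensional sphere. So neither constancy of dimension nor existence of optimal maps follows from any stable condition that holds on all closed smooth Finsler manifolds with $\Ric_N\ge0$, for a given $N>3$.

The last result concerns the two questions of \cite{KR}.

\begin{theorem}
Let $N>2$.
\begin{enumerate}
\item There is a compact $\CD(N-1,N)$ space of diameter $\pi$ which is not homeomorphic to a suspension.
\item There is a $\CD(0,N)$ space which contains an isometric copy of $\R$ and is not homeomorphic to a product $\R\times Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $n=2$, $Y=[-1,1]$ and $\Omega_2=(1,2)$, with base $[0,\pi]$ and $\R$ respectively. Every curve $x\mapsto(x,y_0)$ is an isometric embedding of the base into $X$. In the first case these curves join the two tips and cover $X$, so the diameter is $\pi$. In both cases $X$ is connected, has cut points, and contains a two-dimensional open set. A suspension, or a connected product with $\R$, has a cut point only when the other factor is a single point. In that case it is one-dimensional.
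\end{proof}

We have not been able to remove the piecewise Finsler assumption from Theorem \ref{thm:endpoint}. The regularity of the norms enters the proof of Proposition \ref{prop:density} chiefly through Step 2, and we do not know whether the $\CD(K,n)$ condition alone implies an estimate of that kind.

\begin{thebibliography}{99}

\bibitem{BGHZ} C.~Brena, N.~Gigli, S.~Honda, and X.~Zhu. Weakly non-collapsed RCD spaces are strongly non-collapsed. \emph{J. Reine Angew. Math.}, 794:215--252, 2023.

\bibitem{BS} E.~Bru\`e and D.~Semola. Constancy of the dimension for $\mathsf{RCD}(K,N)$ spaces via regularity of Lagrangian flows. \emph{Comm. Pure Appl. Math.}, 73:1141--1204, 2020.

\bibitem{KLP} V.~Kapovitch, A.~Lytchak, and A.~Petrunin. Metric-measure boundary and geodesic flow on Alexandrov spaces. \emph{J. Eur. Math. Soc.}, 23:29--62, 2021.

\bibitem{Ke} C.~Ketterer. Ricci curvature bounds for warped products. \emph{J. Funct. Anal.}, 265:266--299, 2013.

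\bibitem{KR} C.~Ketterer and T.~Rajala. Failure of topological rigidity results for the measure contraction property. \emph{Potential Anal.}, 42:645--655, 2015.

\bibitem{Li} S.~Li. The measure contraction property and rectifiability. arXiv:2610.39083, 2026.

\bibitem{LV} J.~Lott and C.~Villani. Ricci curvature for metric-measure spaces via optimal transport. \emph{Ann. of Math.}, 169:903--991, 2009.

\bibitem{M1} M.~Magnabosco. Example of an highly branching CD space. \emph{J. Geom. Anal.}, 32, Paper No.~173, 2022. arXiv:2102.00042.

\bibitem{M2} M.~Magnabosco. Examples of $\CD(0,N)$ spaces with non-constant dimension. arXiv:2310.05738, 2023.

\bibitem{M3} M.~Magnabosco. A metric stability result for the very strict CD condition. arXiv:2102.00048, 2021.

\bibitem{Oh} S.~Ohta. Finsler interpolation inequalities. \emph{Calc. Var. Partial Differential Equations}, 36:211--249, 2009.

\bibitem{OS} S.~Ohta and K.-T. Sturm. Bochner--Weitzenb\"ock formula and Li--Yau estimates on Finsler manifolds. \emph{Adv. Math.}, 252:429--448, 2014.

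\bibitem{Ra} T.~Rajala. Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm. \emph{J. Funct. Anal.}, 263:896--924, 2012.

\bibitem{Sc1} T.~Schultz. Existence of optimal transport maps in very strict $\CD(K,\infty)$-spaces. \emph{Calc. Var. Partial Differential Equations}, 57, 2018.

\bibitem{Sc2} T.~Schultz. Equivalent definitions of very strict $\CD(K,N)$-spaces. arXiv preprint, 2019.

\bibitem{St1} K.-T. Sturm. On the geometry of metric measure spaces. I. \emph{Acta Math.}, 196:65--131, 2006.

\bibitem{St2} K.-T. Sturm. On the geometry of metric measure spaces. II. \emph{Acta Math.}, 196:133--177, 2006.

\bibitem{Vi} C.~Villani. \emph{Optimal Transport: Old and New}. Grundlehren der mathematischen Wissenschaften 338. Springer, 2009.

\end{thebibliography}

\end{document}
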